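\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\EX}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\alg}{\mathrm{ALG}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Non-Clairvoyant Polytope Scheduling with Groups:\\ Randomization and Sharp Guarantees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In polytope scheduling with groups, jobs run at rates taken from a packing polytope, and the objective is the weighted sum of group completion times. Lindermayr, Liu, and Megow gave an $O(\log g)$-competitive non-clairvoyant algorithm, where $g$ is the largest group size. This order is optimal for deterministic algorithms.

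Our main result is a randomized $O(\log\log k)$-competitive algorithm, where $k$ bounds the number of constraints that a single group touches. This is an exponential improvement whenever $k$ is polynomial in $g$, in particular for coflow scheduling and data migration. The dependence on $k$ is optimal, and deterministic algorithms need $\Omega(\log k)$. For arbitrary polytopes, we lower the deterministic guarantee from about $32\ln g$ to $0.85\ln g+3.38$, and we determine the optimal deterministic ratio for the makespan exactly.
\end{abstract}

\section{Introduction}

We study online scheduling under packing constraints when job sizes are unknown and the objective is measured on groups of jobs. The model is the \emph{polytope scheduling problem with group completion times} (PSP-G) of Lindermayr, Liu, and Megow~\cite{LLM}. It contains preemptive machine scheduling, multi-resource scheduling, coflow scheduling, and data migration.

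An instance has a set $J$ of jobs with sizes $p_j>0$ and a family $\cS$ of nonempty groups $S\subseteq J$ with weights $w_S>0$. The groups cover $J$ and may overlap. A nonnegative matrix $B=(b_{d,j})$ without zero columns defines the polytope $\cP=\{y\ge 0\mid By\le \mathbf 1\}$. A schedule chooses rates $y(t)\in\cP$ at every time $t$. The \emph{service} of job $j$ at time $t$ is $\int_0^t y_j$, and $j$ completes at the time $C_j$ when its service reaches $p_j$. Completed jobs have rate zero. The goal is to minimize $\sum_S w_SC_S$, where $C_S=\max_{j\in S}C_j$. In the variant with release dates, job $j$ cannot run before time $r_j$.

A \emph{non-clairvoyant} algorithm knows $B$, the groups, and the weights. It observes releases and completions when they happen and has no other information about the sizes. It is $\alpha$-\emph{competitive} if its objective value satisfies $\EX[\alg]\le\alpha\cdot\opt$ on every instance. The instance is fixed before the algorithm makes its random choices.

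Let $g=\max_S|S|$. The main theorem of~\cite{LLM} states that a variant of Proportional Fairness (PF) is $O(\log g)$-competitive. The proof gives $32H_g$, where $H_g$ is the $g$th harmonic number. The matching lower bound in~\cite{LLM} uses an adversary that reacts to the algorithm and a polytope with exponentially many constraints. We show that randomization does much better when each group meets a moderate number of constraints.

Call a constraint \emph{shared} if its row of $B$ has at least two nonzero entries. A group $S$ \emph{touches} constraint $d$ if $b_{d,j}>0$ for some $j\in S$. Throughout, $k\ge16$ is an upper bound on the number of shared constraints that any one group touches. For example, one can take the total number of constraints, or $g$ times the maximum number of nonzero entries in a column.

\subsection{Our Results}

Table~\ref{tab} compares our guarantees with the previous ones.

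\begin{table}[tb]
\caption{Competitive ratios. The new bounds in the upper part are randomized and allow release dates. Those in the lower part are deterministic.}\label{tab}
\centering\smallskip
\begin{tabular}{lrr}
\toprule
problem & known bound & new bound\\
\midrule
PSP-G & $O(\log g)$~\cite{LLM} & $O(\log\log k)$, optimal in $k$\\
coflows of size at most $\rho$ & $O(\log\rho)$~\cite{LLM} & $O(\log\log\rho)$\\
data migration, degree at most $\Delta$ & $O(\log\Delta)$~\cite{LLM} & $O(\log\log\Delta)$\\
\midrule
PSP-G & $32H_g$~\cite{LLM} & $0.85\ln g+3.38$\\
PSP-G with release dates & $O(\log g)$~\cite{LLM} & $\ln g+4$\\
one group (makespan) & $\Theta(\log g)$~\cite{LLM,SWW} & $R_g$, optimal\\
singleton groups & $4$~\cite{JLZa} & $27/8$\\
\bottomrule
\end{tabular}
\end{table}

\medskip\noindent\textbf{Randomized Scheduling.}
Our main guarantee does not depend on the group sizes, the number of jobs, or the total number of constraints.

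\begin{theorem}\label{thm:main}
There is a randomized $O(\log\log k)$-competitive non-clairvoyant algorithm for PSP-G, even with release dates.
\end{theorem}

\begin{corollary}\label{cor:apps}
In the preemptive rate model, there are randomized non-clairvoyant algorithms with competitive ratio
\begin{itemize}[nosep]
\item $O(\log\log\min\{\rho,m\})$ for coflow scheduling with $m$ ports and coflows of size at most $\rho$,
\item $O(\log\log\Delta)$ for data migration with maximum degree $\Delta$, and
\item $O(\log\log m)$ for scheduling with $m$ resources and groups of any size.
\end{itemize}
\end{corollary}

The algorithm prescribes each job's rate as a function of time. A job starts at a random moment, accelerates uniformly, and then doubles its rate $O(\log\log k)$ times. For a set of jobs that the optimum finishes early, these rates are likely to respect a given constraint up to a constant factor. Hence a heavily overloaded constraint is mostly overloaded by other jobs. The algorithm does not know which jobs these are. It charges every group in proportion to its share of the load and suspends a group once it has been charged its weight.

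\medskip\noindent\textbf{Lower Bounds.}
Choosing the better of Theorem~\ref{thm:main} and PF gives the ratio $O(\mu)$, where $\mu:=\min\{\log g,\log\log k\}$. We complement this as follows.

\begin{theorem}\label{thm:lower}
Let $g$ and $k$ be sufficiently large. Consider instances without release dates that have one group, at most $g$ jobs, and at most $k$ constraints. The competitive ratio of a non-clairvoyant algorithm on these instances is
\begin{enumerate}[label=(\alph*),nosep]
\item $\Omega(\log\log\min\{g,k\})$, even if it is randomized,
\item $\Omega(\log\min\{g,k\})$ if it is deterministic, and
\item $\Omega(\mu/\log\mu)$, even if it is randomized.
\end{enumerate}
\end{theorem}

By (a), Theorem~\ref{thm:main} is optimal as a function of $k$, and $O(\mu)$ is tight whenever $k$ is at most polynomial in $g$. By (b), randomization is necessary for this. By (c), the bound $O(\mu)$ is within a factor $O(\log\mu)$ of optimal for every pair $(g,k)$.

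\medskip\noindent\textbf{Deterministic Scheduling.}
For arbitrary polytopes we give a sharper analysis of the algorithm of~\cite{LLM}. Let
\[
R_g:=\sum_{m=1}^g\big(\sqrt m-\sqrt{m-1}\big)^2 ,\qquad\text{which satisfies}\qquad \tfrac14H_g\le R_g\le 1+\tfrac14\ln g .
\]

\begin{theorem}\label{thm:pf}
PF is $\frac{27}{8}R_g$-competitive for PSP-G, and $4R_g$-competitive with release dates. For one group without release dates it is $R_g$-competitive. For every $g$, no deterministic non-clairvoyant algorithm has a ratio below $R_g$ in this case.
\end{theorem}

\subsection{Details on Covered Problems and Prior Work}

\paragraph{Polytope Scheduling.}
Im, Kulkarni, and Munagala~\cite{IKM} introduced the problem with singleton groups and proved that PF is $O(1)$-competitive. The constant was reduced to $27$ in~\cite{JLM} and to $4$ by J\"ager, Lindermayr, and Zondervan~\cite{JLZa}. For $g=1$, Theorem~\ref{thm:pf} recovers their bound with release dates and improves it without them. The same authors~\cite{JLZb} obtain a constant ratio for weighted flow time with speed logarithmic in the number of constraints per job. That objective is measured on individual jobs.

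\paragraph{Coflow Scheduling and Data Migration.}
Here the jobs are the edges of a graph and $\cP$ is its matching polytope. In coflow scheduling, the graph is bipartite, its vertices are ports, and the groups are called coflows. In data migration, the edges at each vertex form a group. Bhimaraju, Nayak, and Vaze~\cite{BNV} gave a non-clairvoyant coflow algorithm with ratio $O(\rho)$. The logarithmic bounds of~\cite{LLM} are the best previous ones we know for both problems.

\paragraph{Related Machines.}
Shmoys, Wein, and Williamson~\cite{SWW} proved a logarithmic deterministic lower bound for the makespan. In their instance the job sizes equal the machine speeds. Our lower bounds on related machines build on this instance. Gupta, Kumar, and Singla~\cite{GKS} study groups on related machines. They sketch a lower bound linear in the number of distinct speeds and remark that it extends to randomized algorithms. Our proof of Theorem~\ref{thm:lower}(c) gives such a bound with $T+1$ speeds and $T^{O(T)}$ jobs.

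\paragraph{Techniques.}
Random start times go back to packet routing~\cite{LMR}, and geometrically growing rounds are standard for min-sum objectives~\cite{HSSW}. Our charging rule is a local-ratio step of the kind used offline in~\cite{BBFNS,MQSSU}. The new ingredients are a rate profile that controls the load at all times without knowing the sizes, and the use of charging on these instantaneous rates. Imitating an adaptive adversary by many random copies is also a known device; see~\cite{ADPZ} for a recent use. Our copies run simultaneously, so their independence needs an argument.

\section{An Optimal Randomized Algorithm for Non-Clairvoyant PSP-G}\label{sec:random}

For a family $\cA$ of groups, let $w(\cA)$ be its total weight and $J(\cA)$ the union of its groups. By changing the unit in which each job is measured, we assume in this section that $\max_d b_{d,j}=1$ for all $j$. Fix an optimal schedule with completion times $C_j^*$ and $C_S^*$. Integrating the constraints along this schedule gives
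\begin{equation}\label{eq:opt}
\sum_{j:\,C_j^*\le\tau}b_{d,j}\,p_j\le\tau\qquad\text{for all $d$ and all $\tau>0$.}
\end{equation}
We use the following parameters, without optimizing constants:
\[
L:=\lceil\log_2(6+\ln k)\rceil,\qquad \delta:=2^{-L},\qquad \Lambda:=160(L+2).
\]

\subsection{A Single Round}

A round receives a number $\tau>0$ and a family $\cA$ of groups whose jobs have all been released. It lasts for time $\Lambda\tau$. Let $q_j\ge0$ be the unknown remaining size of job $j$ at its start. We call $\cG\subseteq\cA$ \emph{feasible} if
\[
\sum_{j\in J(\cG)}b_{d,j}\,q_j\le\tau\qquad\text{for all }d.
\]
We want to finish most of a feasible family without knowing it. In this subsection we measure time and sizes in multiples of $\tau$, so that $\tau=1$.

The round runs on a virtual clock $u\in[0,L+2)$. Virtual time $u$ is reached $160u$ time units after the start. Each job draws $s_j$ uniformly and independently from $[0,1]$. Its \emph{profile} is
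\[
v_j(u):=\begin{cases}
2\delta\,(u-s_j)&\text{if } s_j\le u<s_j+1,\\
2^i\delta&\text{if } 2+i\le u<3+i \text{ for some } i\in\{0,\dots,L-1\},\\
0&\text{otherwise.}
\end{cases}
\]
We have $v_j\le1$ and $\int_0^{L+2}v_j=2^L\delta=1$. Let $z_j(u):=v_j(u)$ if $\int_0^uv_j<q_j$, and $z_j(u):=0$ otherwise. Thus $z_j$ is the profile cut off at completion. It depends only on $s_j$ and $q_j$.

Initially, every group $S\in\cA$ is \emph{active} and has budget $w_S$. A job is active if it belongs to an active group. The \emph{load} of constraint $d$ is $\sum_{j\text{ active}}b_{d,j}z_j(u)$. The round follows two rules.
\begin{enumerate}[label=(\roman*)]
\item While some constraint $d$ has load at least $160$, perform a \emph{charging step}, which takes no time. Assign every active job to an arbitrary active group that contains it. Let $\ell_S$ be the part of the load of $d$ due to the jobs assigned to $S$. Decrease the budget of each active group $S$ by $\gamma\ell_S$, for the largest $\gamma$ that keeps all budgets nonnegative. Groups with budget zero become inactive for the rest of the round.
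\item Process each active job $j$ at rate $z_j(u)/160$.
\end{enumerate}
Each charging step deactivates a group, so there are at most $|\cA|$ steps. The functions $z_j$ are piecewise linear and right-continuous, so the time of the next step is well defined. By rule (i), the rates lie in $\cP$. A job that is active at virtual time $u$ has been active throughout and has received $\int_0^uz_j$ service in this round. Hence $z_j(u)=v_j(u)$ if the job is unfinished and $z_j(u)=0$ otherwise. The round can therefore be executed non-clairvoyantly.

We first show that a feasible family is unlikely ever to place much load on a given constraint.

\begin{lemma}\label{lem:load}
Fix a feasible family $\cG$ and a constraint $d$, and let $X_d(u):=\sum_{j\in J(\cG)}b_{d,j}z_j(u)$. Then
\[
\Pr\Big[\sup_u X_d(u)>20\Big]\le\frac1{8k}.
\]
\end{lemma}

\begin{proof}
For $u\in[2+i,3+i)$ we have $\int_0^uv_j\ge2^i\delta=v_j(u)$, and hence $z_j(u)\le q_j$. So $X_d(u)\le1$ for all $u\ge2$.

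Now consider $u<2$. For $j\in J(\cG)$ with $q_j>0$, let $\lambda_j:=\min\{1,\sqrt{q_j/\delta}\}$. Then $z_j(u)$ is at most $2\delta\lambda_j$ for $u\in[s_j,s_j+\lambda_j)$ and is zero for all other $u<2$. For $i\ge0$, let $J_i$ be the set of these jobs with $2^{-i-1}<\lambda_j\le2^{-i}$, and let $Q_i:=\sum_{j\in J_i}b_{d,j}q_j$. Feasibility gives $\sum_iQ_i\le1$. For integers $0\le m<2^{i+1}$, define
\[
Y_{i,m}:=\sum_{j\in J_i}2\delta\lambda_j\,b_{d,j}\cdot\ind\big[\,|s_j-m2^{-i}|\le2^{-i}\,\big].
\]
If $j\in J_i$ has $z_j(u)>0$, then $u-2^{-i}<s_j\le u$. Therefore
\begin{equation}\label{eq:chain}
X_d(u)\le\sum_{i\ge0}Y_{i,\lfloor2^iu\rfloor}\qquad\text{for all }u<2 .
\end{equation}

Each indicator in $Y_{i,m}$ equals one with probability at most $2^{1-i}\le4\lambda_j$. Since $\delta\lambda_j^2\le q_j$, we get $\EX[Y_{i,m}]\le8Q_i$. The summands are independent and lie in $[0,c_i]$, where $c_i:=2^{1-i}\delta$. Using $e^x\le1+2x$ on $[0,1]$, we obtain $\EX[e^{Y_{i,m}/c_i}]\le e^{16Q_i/c_i}$. With $a_i:=\ln(32k)+2i$, Markov's inequality yields
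\[
\Pr[Y_{i,m}>16Q_i+a_ic_i]\le e^{-a_i}.
\]
The probability that this event occurs for some pair $(i,m)$ is at most
\[
\sum_{i\ge0}2^{i+1}e^{-a_i}=\frac1{16k}\sum_{i\ge0}\Big(\frac2{e^2}\Big)^i\le\frac1{8k}.
\]
If it occurs for no pair, then \eqref{eq:chain} gives, for all $u<2$,
\[
X_d(u)\le16+\sum_{i\ge0}a_ic_i=16+4\delta\big(\ln(32k)+2\big)\le20 .\qedhere
\]
\end{proof}

The instance may have far more than $k$ constraints, so the bound of Lemma~\ref{lem:load} may fail for many of them. A failure harms only the groups that touch the constraint.

\begin{lemma}\label{lem:round}
Fix a feasible family $\cG\subseteq\cA$. The expected weight of the groups of $\cG$ that are unfinished after the round is at most $w(\cA)/4$.
\end{lemma}

\begin{proof}
Call a shared constraint $d$ \emph{unlucky} if $\sup_uX_d(u)>20$. Let $\cG'$ consist of the groups of $\cG$ that touch no unlucky constraint. A group touches at most $k$ shared constraints, so Lemma~\ref{lem:load} gives $\EX[w(\cG\setminus\cG')]\le w(\cA)/8$.

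Fix the random choices and consider a charging step for constraint $d$ at virtual time $u$. This constraint is shared, because one job contributes at most $1$ to its load. If $d$ is unlucky, then $\sum_{S\in\cG'}\ell_S=0$. Otherwise $\sum_{S\in\cG'}\ell_S\le X_d(u)\le20$, because each job is assigned to only one group. On the other hand, $\sum_S\ell_S\ge160$. So $\cG'$ pays at most one eighth of the charge in every step. The total charge is at most $w(\cA)$, and a deactivated group has paid its full weight. Hence the deactivated groups of $\cG'$ have weight at most $w(\cA)/8$.

Every $j\in J(\cG)$ has $q_j\le1$, by feasibility and $\max_db_{d,j}=1$. Since the profiles have integral $1$, a group of $\cG$ that stays active finishes in the round. The lemma follows by adding the two bounds.
\end{proof}

\subsection{Combining the Rounds}

We run rounds with doubling values of $\tau$. To find a first value without a lower bound on the sizes, we briefly run the PF algorithm of~\cite{LLM}, which we now recall.

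Let $U(t)$ be the set of released and unfinished jobs at time $t$, and let $S(t):=S\cap U(t)$. Job $j\in U(t)$ gets the weight $w_j(t):=\sum_{S\ni j}w_S/|S(t)|$. PF chooses rates $y(t)\in\cP$, supported on $U(t)$, that maximize $\sum_{j\in U(t)}w_j(t)\log y_j(t)$. These rates are positive on $U(t)$ and change only at releases and completions. Define
\[
W(t):=\sum_{S:\,C_S>t}w_S\qquad\text{and}\qquad h_S(t):=\frac1{|S(t)|}\sum_{j\in S(t)}\frac{p_j}{y_j(t)},
\]
with $h_S(t):=0$ if $S(t)$ is empty.

\begin{lemma}\label{lem:pf}
The rates of PF satisfy $\sum_{S:\,C_S^*\le\tau}w_Sh_S(t)\le\tau\,W(t)$ for all $t\ge0$ and $\tau>0$.
\end{lemma}

\begin{proof}
Let $x_j:=p_j/\tau$ if $C_j^*\le\tau$, and $x_j:=0$ otherwise. Then $x\in\cP$ by~\eqref{eq:opt}. The derivative of the PF objective at $y(t)$ in direction $x-y(t)$ is nonpositive, so
\[
\sum_{j\in U(t)}w_j(t)\frac{x_j}{y_j(t)}\le\sum_{j\in U(t)}w_j(t)\le W(t).
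\]
Expand $w_j(t)$ on the left and keep only the groups with $C_S^*\le\tau$.
\end{proof}

The full algorithm runs PF until the first time $\tau_0>0$ at which a job completes or is released. It then idles until time $\Lambda\tau_0$. For $i\ge0$, let $\tau_i:=2^i\tau_0$. Round $i$ occupies $[\Lambda\tau_i,\Lambda\tau_{i+1})$ and uses fresh random choices. Its input is $\tau_i$ and the family $\cA_i$ of unfinished groups whose jobs have all been released by time $\Lambda\tau_i$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The time $\tau_0$ is deterministic. If $C_S^*\le\tau_0/2$, then all jobs of $S$ are released at time $0$. Each of them has $p_j\ge\tau_0\,y_j(0)$, so $h_S(0)\ge\tau_0$. By Lemma~\ref{lem:pf} with $t=0$ and $\tau=\tau_0/2$, such groups have total weight at most $w(\cS)/2$. Hence
\begin{equation}\label{eq:start}
\tau_0\,w(\cS)\le4\,\opt .
\end{equation}

Let $W_i$ be the weight of the groups with $C_S>\Lambda\tau_i$, and let $W_i^*$ be the weight of the groups with $C_S^*>\tau_i$. Summing a geometric series for each group gives $\sum_i\tau_iW_i^*\le2\,\opt$.

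Condition on the history before round $i$. The unfinished groups with $C_S^*\le\tau_i$ belong to $\cA_i$, and by~\eqref{eq:opt} they form a feasible family. Lemma~\ref{lem:round} therefore implies
\[
\EX[W_{i+1}]\le\tfrac14\EX[W_i]+W_i^* .
\]
Let $\Sigma_m:=\sum_{i=0}^m\tau_i\,\EX[W_i]$. Multiplying the last inequality by $\tau_{i+1}=2\tau_i$ and summing gives
\[
\Sigma_m\le\tau_0\,w(\cS)+\tfrac12\Sigma_m+4\,\opt .
\]
With~\eqref{eq:start}, we get $\Sigma_m\le16\,\opt$ for all $m$. Consequently,
\[
\EX[\alg]\le\Lambda\tau_0\,w(\cS)+\Lambda\sum_{i\ge0}\tau_i\,\EX[W_i]\le20\Lambda\cdot\opt=O(\log\log k)\cdot\opt .\qedhere
\]
\end{proof}

\subsection{Applications to Graph and Multi-Resource Scheduling}

\begin{proof}[Proof of Corollary~\ref{cor:apps}]
The matching polytope of a bipartite graph has one packing constraint per vertex. A coflow thus touches at most $\min\{2\rho,m\}$ constraints.

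For a general graph, let $\cP'$ be the polytope given by the vertex constraints. By Edmonds' theorem~\cite{Edm}, the matching polytope $\cP$ consists of those $y\in\cP'$ that put at most $(|U|-1)/2$ on the edges inside every odd vertex set $U$ with $|U|\ge3$. A vector in $\frac23\cP'$ puts at most $|U|/3$ on these edges, so $\frac23\cP'\subseteq\cP\subseteq\cP'$. We run the algorithm on $\frac23\cP'$. Slowing down an optimal schedule shows that the optimum grows by a factor of at most $3/2$. In data migration, a group touches at most $\Delta+1$ constraints of $\frac23\cP'$.

In scheduling with $m$ resources, there is one constraint per resource and a bound $y_j\le1$ for each job. Only the resource constraints can be shared.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

All instances in this section have one group of weight $1$, so the objective is the makespan. For randomized algorithms we use Yao's principle: a lower bound of $\alpha$ follows from a distribution of instances on which every deterministic algorithm has $\EX[\alg]\ge\alpha\,\EX[\opt]$.

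For $n$ jobs and related machines with speeds $\sigma_1\ge\dots\ge\sigma_n$, the rate polytope is
\begin{equation}\label{eq:related}
\Big\{y\ge0\ \Big|\ \sum_{j\in I}y_j\le\sigma_1+\dots+\sigma_{|I|}\text{ for all nonempty }I\subseteq J\Big\}.
\end{equation}
It has fewer than $2^n$ packing constraints and contains every permutation of the speed vector.

For integers $M\ge4$ and $T\ge1$, let $n:=M^T$ and $n_i:=M^{T-i}$. Choose the speeds from $\{1,2,4,\dots,2^T\}$ so that exactly $n_i$ of them are at least $2^i$, for $0\le i\le T$. We denote the resulting polytope by $\cQ(M,T)$. Its speeds satisfy
\begin{equation}\label{eq:capacity}
\sigma_1+\dots+\sigma_{n_i}\le\sum_{h=i}^T2^hn_h\le2^{i+1}n_i .
\end{equation}

\subsection{A Matching Bound for Randomized Algorithms}

An adaptive adversary gives the small sizes to the jobs that the algorithm advances first. We take so many random copies of one instance that this happens by chance in one of them.

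\begin{proof}[Proof of Theorem~\ref{thm:lower}(a)]
Let $n=4^T$, and take the Cartesian product of $4^n$ copies of $\cQ(4,T)$. There are at most $8^n$ jobs and at most $8^n$ constraints, so we can choose $T=\Omega(\log\log\min\{g,k\})$. In each copy, independently, the sizes are a uniformly random permutation of the speeds. Thus $\opt\le1$.

Fix a deterministic algorithm. We may assume that it finishes all jobs for every such assignment of sizes. For a copy $c$ and $0\le i<T$, list the $n_i$ jobs of size at least $2^i$ in the order in which their service reaches $2^i$, breaking ties by index. Replace each job by $0$ if its size is $2^i$ and by $1$ otherwise. This gives a binary string $\xi_{c,i}$ of length $n_i$ with $n_{i+1}$ ones.

We claim that these strings are independent and uniform. Consider two different assignments of sizes. The two runs agree until the first moment at which some job completes in one run only. Suppose this job lies in copy $c$ and has service $2^i$ at that moment. It has the same position in the list for $(c,i)$ in both runs, so the two strings $\xi_{c,i}$ differ there. Hence the map from assignments to families of strings is injective. Both sets have $\big(\prod_{i<T}\binom{n_i}{n_{i+1}}\big)^{4^n}$ elements. The map is therefore a bijection, which proves the claim.

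Call a copy \emph{sorted} if in each of its strings all zeros precede all ones. This has probability at least $2^{-\sum_in_i}\ge4^{-n}$. By independence, some copy is sorted with probability at least $1-1/e$.

In a sorted copy, let $t_i$ be the time at which the last job of size $2^i$ completes. For $i<T$, every larger job has service at most $2^i$ at time $t_i$. There are between $\frac34n_{i+1}$ and $n_{i+1}$ jobs of size $2^{i+1}$. Each still needs at least $2^i$ service, and by~\eqref{eq:capacity} their total rate is at most $2^{i+2}n_{i+1}$. So $t_{i+1}-t_i\ge3/16$, and $\EX[\alg]\ge(1-1/e)\cdot3T/16$.
\end{proof}

\subsection{Deterministic Algorithms and Few Constraints}

The logarithmic lower bound on related machines uses exponentially many constraints. We show that linearly many suffice.

\begin{proof}[Proof of Theorem~\ref{thm:lower}(b)]
The jobs are the $n=4^T$ leaves of a complete $4$-ary tree of height $T$. For every node $v$ of height $h(v)$, the total rate of the leaves below $v$ is at most $2^{h(v)}$. There are fewer than $2n$ constraints, so we can choose $T=\Omega(\log\min\{g,k\})$.

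Initially all jobs are \emph{open}. The adversary \emph{closes} an open job by fixing its size as its current service plus $1/n$. This is consistent with the job being unfinished while it is open. Let $x(v)$ be the total service that the leaves below $v$ have received while open. The adversary follows two rules.
\begin{enumerate}[label=(\roman*),nosep]
\item When $x(v)$ reaches $3\cdot2^{h(v)}$, it closes all open jobs below $v$.
\item Let $v_0$ be the root. At each time $t=1,\dots,T$, it chooses a child $v_t$ of $v_{t-1}$ with minimum $x(v_t)$ and closes all open jobs that are not below $v_t$.
\end{enumerate}
At time $T$ it also closes any remaining job. By rule (i), the total size below any node $v$ is at most $3\cdot2^{h(v)}+1$. Thus $p/4\in\cP$ and $\opt\le4$.

We claim that $x(v_t)\le2^{T-t}$ at time $t$. This holds for $t=0$. If it holds for $t$, then $x(v_t)\le2\cdot2^{T-t}$ at time $t+1$, and the chosen child accounts for at most a quarter of this amount. This proves the claim.

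During $(t',t'+1)$, all open jobs lie below $v_{t'}$ and together receive at most $2^{T-t'}$ service. Hence $x(v_t)$ never exceeds $2^{T-t}+\sum_{t'=t}^{T-1}2^{T-t'}<3\cdot2^{T-t}$. So rule (i) is never applied to any of $v_0,\dots,v_T$. The leaf $v_T$ stays open until time $T$, and $\alg\ge T$.
\end{proof}

\subsection{Randomized Algorithms and Small Groups}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(c)]
We use $\cQ(M,T)$ with $M=16T$. The bounds on the numbers of jobs and constraints hold if $n=(16T)^T\le\min\{g,\log_2k\}$, so we can choose $T=\Omega(\mu/\log\mu)$. First draw independent sizes from $\{1,2,4,\dots,2^T\}$ with $\Pr[p_j\ge2^i]=M^{-i}$. We write $\EX_0$ for expectation under this product distribution. The hard instance is obtained by changing the size of one uniformly random job $j^*$ to $2^T$.

We first bound the optimum. Let $Z_i$ be the number of jobs of size at least $2^i$ before the change. It has mean $n_i$ and variance at most $n_i$. Let $\beta:=\lceil\max_i(Z_i+1)/n_i\rceil$. Distribute the jobs cyclically over $\beta$ batches in order of decreasing size. For every $i$, each batch has at most $n_i$ jobs of size at least $2^i$, so it can be completed in one time unit. Therefore
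\[
\EX[\opt]\le\EX[\beta]\le3+\sum_{i=0}^T\frac{\EX|Z_i-n_i|}{n_i}\le3+\sum_{i=0}^Tn_i^{-1/2}\le5 .
\]

Now fix a deterministic algorithm, and write $x_+=\max\{x,0\}$. For $1\le i\le T$, let $F_{j,i}$ be the integral of $(y_j(t)-2^i)_+$ over the times $t\le T$ at which the service of $j$ lies in $[2^{i-1},2^i)$. Apply~\eqref{eq:related} to the set of jobs with rate above $2^i$, and then use~\eqref{eq:capacity}. This gives
\[
\sum_j\big(y_j(t)-2^i\big)_+\le\sum_{m=1}^n\big(\sigma_m-2^i\big)_+\le\frac{2^{i+2}n_i}{M}.
\]
Thus $\sum_jF_{j,i}\le2^{i-2}n_i$ on every instance.

If the other sizes are fixed, then $F_{j,i}$ is the same for all values $p_j\ge2^i$, because the runs agree until $j$ has service $2^i$. Hence
\[
\EX[F_{j^*,i}]=\frac1n\sum_j\EX_0\big[F_{j,i}\mid p_j\ge2^i\big]\le\frac{M^i}{n}\,\EX_0\Big[\sum_jF_{j,i}\Big]\le2^{i-2}.
\]
If $C_{j^*}\le T$, then the service of $j^*$ stays in $[2^{i-1},2^i)$ for time at least $(2^{i-1}-F_{j^*,i})/2^i$. It follows that
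\[
C_{j^*}\ge\sum_{i=1}^T\Big(\frac12-\frac{F_{j^*,i}}{2^i}\Big),
\]
and this inequality is trivial if $C_{j^*}>T$. Taking expectations gives $\EX[\alg]\ge T/4$.
\end{proof}

\section{A Sharper Analysis of Proportional Fairness}\label{sec:pf}

We return to PF and the notation of Lemma~\ref{lem:pf}. In this section, $\sigma_m:=\sqrt m-\sqrt{m-1}$ and $R:=R_g=\sum_{m=1}^g\sigma_m^2$. Since $\sigma_m=\int_{m-1}^m\frac{\mathrm dx}{2\sqrt x}$, we have $\sigma_m^2\ge\frac1{4m}$. For $m\ge2$, Cauchy--Schwarz gives $\sigma_m^2\le\frac14\ln\frac m{m-1}$. These are the bounds on $R_g$ stated in the introduction.

The following Hardy-type inequality takes the place of the factor-revealing LP in~\cite{LLM}.

\begin{lemma}\label{lem:hardy}
Let $S$ be a group, and let $f\ge0$ be a bounded measurable function that vanishes before the last release date in $S$. Then
\[
\Big(\int_0^{C_S}f(t)\dd t\Big)^2\le R\int_0^{C_S}f(t)^2\,h_S(t)\dd t .
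\]
\end{lemma}

\begin{proof}
Number the jobs of $S$ so that $C_1\ge C_2\ge\cdots$, and let $\nu(t)$ be the number of them with $C_m>t$. We restrict all integrals to times with $f(t)>0$. At these times, $S(t)=\{1,\dots,\nu(t)\}$. Let $A_m:=\int_0^{C_m}f/\sqrt{\nu}$. Since $\int_0^{C_m}y_m\le p_m$, Cauchy--Schwarz gives
\[
A_m^2\le\int_0^{C_m}\frac{f(t)^2}{\nu(t)}\cdot\frac{p_m}{y_m(t)}\dd t .
\]
Summing over $m$ yields $\sum_mA_m^2\le\int_0^{C_S}f^2h_S$. Moreover, $\sum_{m\le\nu(t)}\sigma_m=\sqrt{\nu(t)}$, so $\int_0^{C_S}f=\sum_m\sigma_mA_m$. A second application of Cauchy--Schwarz proves the lemma.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:pf}]
For one group $S$ without release dates, Lemma~\ref{lem:pf} gives $h_S(t)\le C_S^*$. Lemma~\ref{lem:hardy} with $f=1$ then gives $C_S^2\le R\,C_SC_S^*$, so PF is $R$-competitive.

In the general case, we choose for each $t>0$ a nonincreasing function $\psi_t\ge0$ on $(0,\infty)$ with integral $1$. For $\lambda>0$, the set $\{s\mid\psi_t(s)>\lambda\}$ is empty or an interval starting at $0$. Apply Lemma~\ref{lem:pf} with $\tau$ equal to its length, and integrate over $\lambda$. This gives
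\[
\sum_Sw_S\,\psi_t(C_S^*)\,h_S(t)\le W(t).
\]
Suppose that $\psi_t(C_S^*)=0$ whenever $t$ precedes the last release date in $S$. We integrate over $t$ and apply Lemma~\ref{lem:hardy} with $f(t)=\sqrt{\psi_t(C_S^*)}$ to obtain
\begin{equation}\label{eq:energy}
\sum_Sw_SI_S^2\le\alg,\qquad\text{where}\quad I_S:=\int_0^{C_S}\sqrt{\psi_t(C_S^*)/R}\dd t .
\end{equation}

With release dates, take $\psi_t(s):=\frac Rt\,\ind[s\le t/R]$. Then $\psi_t(C_S^*)=0$ for $t<RC_S^*$, which suffices because $R\ge1$. With $\theta:=R$, we have
\begin{equation}\label{eq:root}
I_S\ge2\sqrt{C_S}-2\sqrt{\theta\,C_S^*}.
\end{equation}
Without release dates, take $\psi_t(s):=\frac Rt\min\big\{1,\big(\frac{2t}{3Rs}\big)^3\big\}$. Its integral is $\frac23+\frac13=1$. With $a:=\frac32RC_S^*$, we have
\[
I_S=\int_0^{C_S}\min\big\{t^{-1/2},\,t\,a^{-3/2}\big\}\dd t\ge2\sqrt{C_S}-\int_0^a\big(t^{-1/2}-t\,a^{-3/2}\big)\dd t=2\sqrt{C_S}-\tfrac32\sqrt a .
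\]
This is~\eqref{eq:root} with $\theta:=\frac{27}{32}R$.

In both cases, $\sqrt{C_S}\le\sqrt{\theta C_S^*}+I_S/2$. The triangle inequality in the weighted $\ell_2$-norm and~\eqref{eq:energy} give $\sqrt{\alg}\le\sqrt{\theta\cdot\opt}+\frac12\sqrt{\alg}$. Since $\alg$ is finite, $\alg\le4\theta\cdot\opt$.
\end{proof}

\paragraph{Matching lower bound.}
The coefficients $\sigma_m$ of Lemma~\ref{lem:hardy} also give the worst-case machine speeds.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:pf}]
Take $g$ jobs and the polytope~\eqref{eq:related} with speeds $\sigma_1>\dots>\sigma_g$. Any $m$ jobs have total rate at most $\sqrt m$. For $m=g,g-1,\dots,1$, the adversary waits until one of the $m$ unfinished jobs reaches service $\sigma_m$ and declares this job complete. The sizes form a permutation of the speeds, so $\opt\le1$.

Let $V_m$ be the total service of all jobs when the job of size $\sigma_m$ completes. Then
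\[
V_m\le\bar V_m:=m\sigma_m+\sum_{i=m+1}^g\sigma_i ,
\]
with equality for $m=1$. For the rest of the proof, set $V_{g+1}$, $\bar V_{g+1}$, and $\sigma_{g+1}$ to zero. The makespan is at least $\sum_{m=1}^g(V_m-V_{m+1})/\sqrt m$. In this sum, $V_2,\dots,V_g$ have negative coefficients. Therefore
\[
\alg\ge\sum_{m=1}^g\frac{\bar V_m-\bar V_{m+1}}{\sqrt m}=\sum_{m=1}^g\sqrt m\,(\sigma_m-\sigma_{m+1})=\sum_{m=1}^g\sigma_m^2=R_g .
\]
If rational input is required, approximating the speeds gives bounds arbitrarily close to $R_g$.
\end{proof}

\section{Conclusion}

In terms of the number $k$ of constraints per group, the randomized competitive ratio of non-clairvoyant PSP-G is $\Theta(\log\log k)$, exponentially below the deterministic one. Three questions remain open. First, we have not determined the randomized ratio in terms of $g$ alone. With no bound on $k$, it lies between $\Omega(\log g/\log\log g)$ and $O(\log g)$. Second, for many groups, we only know that the optimal deterministic ratio lies between $R_g$ and $\frac{27}8R_g$. Third, our lower bounds do not use matching polytopes, so they do not exclude a constant ratio for coflow scheduling or data migration.

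\end{document}
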